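\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\K{\mathcal{K}}
\newcommand\Ehr{\mathsf{Ehr}}
\newcommand\ehr{\mathsf{ehr}}
\newcommand\half[2]{\mathbb{H}_{#1}{#2}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\title{$h^\ast$-polynomials of wide lattice polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $h^\ast$-polynomial of a lattice polytope is the numerator of its Ehrhart series. It is real-rooted for zonotopes and for large dilates, but it need not be unimodal even under the integer decomposition property. We determine, up to the constants in the exponents, the lattice width that forces log-concavity and the lattice width that forces real-rootedness. Every $d$-dimensional lattice polytope of width at least $32d^6$ has a log-concave $h^\ast$-polynomial with its peak in the middle. For real-rootedness the threshold is exponential: width $128d^616^d$ suffices, and for some $c>1$ and all large $d$ there are polytopes of width at least $c^d$, with the integer decomposition property, whose $h^\ast$-polynomials have non-real roots.
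\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\R^d$ be a $d$-dimensional {\bf lattice polytope}, the convex hull of finitely many points of $\Z^d$. Its {\bf Ehrhart polynomial} is $\ehr_P(n)=|nP\cap\Z^d|$, and its {\bf $h^\ast$-polynomial} $h^\ast_P(t)=h_0+h_1t+\dots+h_dt^d$ is defined by
\[
\Ehr(P,t) \ := \ \sum_{n\ge0}\ehr_P(n)\,t^n \ = \ \frac{h^\ast_P(t)}{(1-t)^{d+1}}\,.
\]
The $h_k$ are nonnegative integers \cite{stanleydecomp}. Much work has gone into finding conditions on $P$ that make them unimodal, or log-concave, or the coefficients of a real-rooted polynomial.

For a long time the expected condition for unimodality was the {\bf integer decomposition property (IDP)}, which asks that each lattice point of $nP$ be a sum of $n$ lattice points of $P$. This conjecture goes back to Stanley \cite{stanleylog}. Schepers and Van Langenhoven \cite{svl} confirmed it for parallelepipeds, and Beck, Jochemko and McCullough \cite{bjm} showed that $h^\ast_P$ is even real-rooted for all lattice zonotopes. Ferroni \cite{ferroni} has recently disproved the conjecture.

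A second kind of condition asks that $P$ be large. Following work of Brenti and Welker \cite{bw} and of Beck and Stapledon \cite{bs}, Jochemko \cite{jochemko} proved that $h^\ast_{rP}$ is real-rooted for every $P$ and every integer $r\ge d$. A measure of size that does not single out dilates is the {\bf lattice width}
\[
w(P) \ := \ \min_{\xi\in\Z^d\setminus\{0\}}\Big(\max_{x\in P}\langle\xi,x\rangle-\min_{x\in P}\langle\xi,x\rangle\Big).
\]
The result closest to ours is due to Nill.

\begin{thm}[\cite{nill}]\label{thm:nill}
For every $d$ there is a constant $C_d$ such that $h^\ast_P$ has $d$ distinct negative roots whenever $P$ is a $d$-dimensional lattice polytope with $w(P)>C_d$. In particular, $h^\ast_P$ is then log-concave and unimodal.
\end{thm}

How wide does $P$ have to be? The case of dilates suggests that the answer is linear in $d$, and that log-concavity and real-rootedness set in at about the same time. We show that the two properties set in on entirely different scales. Our first main theorem says that polynomial width forces log-concavity, with no further hypothesis on $P$.

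\begin{thm}\label{thm:logconcave}
Let $d\ge2$ and let $P$ be a $d$-dimensional lattice polytope with $w(P)\ge32d^6$. Then $h_k^2>h_{k-1}h_{k+1}$ for $1\le k\le d-1$. Moreover,
\[
h_0<h_1<\dots<h_{\lceil d/2\rceil}\qquad\text{and}\qquad h_{\lfloor d/2\rfloor+1}>\dots>h_d>0\,.
\]
\end{thm}

The theorem applies, for example, if all edges of $P$ have lattice length at least $32d^6$, or if $P$ is a Minkowski sum of that many arbitrary $d$-dimensional lattice polytopes. Width $\lfloor\frac{d-1}2\rfloor$ is not enough (Proposition~\ref{prop:linear}), so the threshold for log-concavity is $d^{\Theta(1)}$.

Our second main theorem shows that the best constant in Theorem~\ref{thm:nill} is $2^{\Theta(d)}$.

\begin{thm}\label{thm:realrooted}
\leavevmode
\begin{enumerate}
\item[(a)] Let $d\ge2$. If $P$ is a $d$-dimensional lattice polytope with $w(P)\ge128\,d^6\,16^d$, then $h^\ast_P$ has $d$ distinct negative roots.
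\item[(b)] There is a constant $c>1$ such that for every sufficiently large $d$ there is a $d$-dimensional IDP lattice polytope $P$ with $w(P)\ge c^d$ for which $h^\ast_P$ has non-real roots.
\end{enumerate}
\end{thm}

Thus the real-rootedness of zonotopes and of dilates does not extend to general polytopes of any subexponential width, whereas log-concavity does. We have not determined the optimal exponent in Theorem~\ref{thm:logconcave} or the optimal base in Theorem~\ref{thm:realrooted}.

Both theorems rest on a comparison with the Eulerian numbers $A(d,k)$. For dilates in a fixed dimension the underlying limit is known \cite{bw,bs}. Our third result bounds the relative error of every coefficient, polynomially in the dimension. Here $\vol$ is Euclidean volume.

\begin{thm}\label{thm:approx}
Let $d\ge2$ and let $P$ be a $d$-dimensional lattice polytope with $w(P)\ge8d^5$. Then
\[
\left|\frac{h_k}{\vol(P)\,A(d,k)}-1\right| \ \le \ \frac{8d^5}{w(P)}\qquad\text{for }1\le k\le d\,.
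\]
\end{thm}

The proof packs $P$ with half-open parallelepipeds, which are the building blocks of \cite{bjm}. This bounds each $h_k$ from below, and reciprocity turns the lower bounds into upper bounds. For Theorem~\ref{thm:realrooted}(b) we use that the value of an Eulerian polynomial at a negative number comes from an exponential amount of cancellation. In Section~\ref{sec:nonreal} we deform a wide polytope slightly, so that the cancelling terms can be given signs of our choice. The resulting value is too large for a real-rooted polynomial.

\section{Preliminaries}

\subsection{Ehrhart series}
Inequalities between polynomials are meant coefficientwise. We have $h_0=1$ and $h^\ast_P(1)=d!\vol(P)$. Ehrhart--Macdonald reciprocity (see \cite{beckrobins}) states that
\begin{equation}\label{eq:reciprocity}
t^{d+1}h^\ast_P(1/t) \ = \ (1-t)^{d+1}\sum_{n\ge1}\big|\operatorname{int}(nP)\cap\Z^d\big|\,t^n .
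\end{equation}

\begin{thm}[\cite{stanleymono}]\label{thm:mono}
If $Q\subseteq P$ are lattice polytopes, then $h^\ast_Q\le h^\ast_P$.
\end{thm}

\subsection{Half-open polytopes}
For a $d$-polytope $Q$ and a generic point $q\in\R^d$, let $\half qQ$ be $Q$ without those facets whose hyperplanes separate $q$ from the interior of $Q$. If $Q=Q_1\cup\dots\cup Q_m$ is a subdivision into lattice $d$-polytopes and $q\in Q$ is generic, then $Q$ is the disjoint union of the $\half q{Q_i}$ \cite{kv}, and
\begin{equation}\label{eq:halfopen}
h^\ast_Q \ = \ h^\ast_{\half q{Q_1}}+\dots+h^\ast_{\half q{Q_m}}\,.
\end{equation}
Every summand has nonnegative coefficients, as one sees by subdividing further into simplices; see \cite{js} and \cite[Section~2.3]{bjm}.

\subsection{Lattice width}
By John's theorem \cite{john}, for each $d$-polytope $P$ there are a Euclidean norm $|\cdot|$ with unit ball $B$ and a point $o$ such that
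\begin{equation}\label{eq:john}
o+B \ \subseteq \ P \ \subseteq \ o+dB\,.
\end{equation}
Banaszczyk's transference theorem \cite{banaszczyk} says that if all nonzero vectors of the dual lattice have norm at least $\mu$, then the lattice contains $d$ linearly independent vectors of norm at most $d/\mu$. By \eqref{eq:john} we may take $\mu=w(P)/(2d)$, which gives the following.

\begin{lem}\label{lem:short}
There are linearly independent $v_1,\dots,v_d\in\Z^d$ with $|v_i|\le 2d^2/w(P)$. In particular,
\[
\vol(P) \ \ge \ \big(w(P)/(2d^3)\big)^d.
\]
\end{lem}

For the last inequality, note that $o+B$ contains a translate of the parallelepiped spanned by the $v_i$, dilated by $w(P)/(2d^3)$.

\section{Eulerian Polynomials}

\subsection{Coefficients}
The {\bf Eulerian number} $A(d,k)$ counts permutations of $\{1,\dots,d\}$ with $k-1$ descents, and the {\bf Eulerian polynomial} is $A_d(t):=\sum_{k=1}^dA(d,k)\,t^k$. We write
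\[
L_d(t) \ := \ \sum_{n\ge1}n^dt^n \ = \ \frac{A_d(t)}{(1-t)^{d+1}}\,.
\]
We use the following classical facts: $A(d,1)=1$, $A(d,2)<2^d$, $A_d(1)=d!$,
\begin{equation}\label{eq:eulerian}
t^{d+1}A_d(1/t)=A_d(t)\,,\qquad A_d(t)=t(1-t)A_{d-1}'(t)+d\,t\,A_{d-1}(t)\,,
\end{equation}
and $A_d(t)/t$ has $d-1$ simple negative roots. Newton's inequalities therefore give
\begin{equation}\label{eq:newton}
A(d,k)^2 \ \ge \ \big(1+\tfrac4d\big)\,A(d,k-1)\,A(d,k+1)\qquad(2\le k\le d-1).
\end{equation}
We also need Lipschitz's summation formula: for $p\ge1$ and $\operatorname{Re}s>0$,
\begin{equation}\label{eq:lipschitz}
L_p(e^{-s}) \ = \ p!\sum_{l\in\Z}(s+2\pi il)^{-p-1}.
\end{equation}

\subsection{Values on the negative axis}
The first lemma limits the cancellation in $A_d$ at suitable points. The zero count in its proof comes from Schoenberg's theory of exponential Euler splines \cite{schoenberg}.

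\begin{lem}\label{lem:testpoints}
For $d\ge2$ there are numbers $-2^{-d-2}=\tau_1>\tau_2>\dots>\tau_d$ such that
\[
(-1)^iA_d(\tau_i) \ \ge \ \frac{A_d(|\tau_i|)}{8d\cdot16^d}\qquad(1\le i\le d).
\]
\end{lem}

\begin{proof}
Let $\tau_d:=1/\tau_1$, and let $\tau_2>\dots>\tau_{d-1}$ be the negative roots of $A_{d-1}$. The reciprocals of their absolute values sum to $A(d-1,2)$, so by symmetry these absolute values lie between $2^{1-d}$ and $2^{d-1}$.

Log-concavity gives $A(d,k)\le2^{d(k-1)}$. Hence $A_d(\tau_1)\le\frac23\tau_1$ and $A_d(|\tau_1|)\le\frac43|\tau_1|$. This settles $i=1$, and $i=d$ follows by symmetry. For $1<i<d$, the recurrence in \eqref{eq:eulerian} shows that $A_d(\tau_i)$ has sign $(-1)^i$. It remains to bound $|A_d(\tau)|/A_d(|\tau|)$ for a negative root $\tau$ of $A_{d-1}$. By symmetry we may assume that $\tau=-e^{-\sigma}$ with $0\le\sigma\le d$. Put $s:=\sigma+\pi i$.

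Define polynomials $p_n$ by
\[
\sum_{n\ge0}p_n(\theta)\frac{x^n}{n!} \ = \ \frac{e^{\theta x}}{1-\tau e^x}\,.
\]
Then $p_n$ has degree $n$, and for $n\ge1$ we have $p_n'=np_{n-1}$ and
\[
p_n(0)=\tau p_n(1)=\frac{A_n(\tau)}{(1-\tau)^{n+1}}\,.
\]
Extend $p_n$ from $[0,1)$ to a function $S_n$ on $\R$ by $S_n(\theta+1)=S_n(\theta)/\tau$. For $n\ge2$ this function is differentiable with $S_n'=nS_{n-1}$. Since $S_1$ has at most one zero per period, Rolle's theorem shows that the same holds for every $S_n$.

Now $p_{d-1}(0)=0$, so $p_{d-1}$ has no zero in $(0,1)$. Thus $p_d$ is monotone on $[0,1]$, and $|p_d|\le|p_d(0)|/|\tau|$ there. Integrating the generating function gives $\int_0^1p_d(\theta)e^{-s\theta}\,d\theta=d!/s^{d+1}$. Therefore
\[
|A_d(\tau)| \ \ge \ |p_d(0)| \ \ge \ 2^{-d}\,d!\,|s|^{-d-1}.
\]
If $\sigma\le1$, then $|s|\le4$ and $A_d(|\tau|)\le d!$, and the claim follows. If $\sigma>1$, then $|s|\le4\sigma$. From $n^d\le d!\,(2/\sigma)^de^{\sigma n/2}$ we get $A_d(|\tau|)\le L_d(|\tau|)\le2\,d!\,(2/\sigma)^d$. So the ratio is at least $1/(8\sigma\,16^d)$.
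\end{proof}

For the rest of the paper we fix
\[
t_0 \ := \ -e^{-\pi/\sqrt3}\,,\qquad \rho \ := \ 2\pi/\sqrt3\,,\qquad\kappa_p \ := \ |L_p(t_0)|\,\rho^{p+1}/p!\,.
\]

\begin{lem}\label{lem:kappa}
There is $p_\ast\ge1$ such that $\kappa_p\ge\frac12$ and $\kappa_p+\kappa_{p+1}+\kappa_{p+2}\ge3.9$ for all $p\ge p_\ast$.
\end{lem}

\begin{proof}
We have $t_0=e^{-s}$ with $s=\rho e^{\pi i/3}$. The terms $l=0,-1$ in \eqref{eq:lipschitz} come from $s$ and $\bar s$, and $|s+2\pi il|\ge\sqrt7\rho$ for all other $l$. Hence $\kappa_p=|2\cos((p+1)\pi/3)|+o(1)$. The main term repeats the values $2,1,1$.
\end{proof}

\section{Geometry}

\subsection{Half-open parallelepipeds}
Let $\Pi$ be a $d$-dimensional lattice parallelepiped from which one facet of each parallel pair has been removed. Translates of $\Pi$ tile $\R^d$, so $\ehr_\Pi(n)=\vol(\Pi)\,n^d$ and
\begin{equation}\label{eq:cube}
h^\ast_\Pi \ = \ \vol(\Pi)\,A_d\,;
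\end{equation}
compare \cite[Section~4.1]{bjm}.

\begin{prop}\label{prop:packing}
Let $P$ be a $d$-dimensional lattice polytope and suppose that $\varepsilon:=2d^4/w(P)<\frac12$. Then
\[
h^\ast_P\ge(1-2\varepsilon)\vol(P)\,A_d\qquad\text{and}\qquad\ehr_P(n)\le e^\varepsilon\vol(P)\,n^d\quad(n\ge1).
\]
\end{prop}

\begin{proof}
Take $v_1,\dots,v_d$ as in Lemma~\ref{lem:short}, so that $|v_i|\le\varepsilon/d^2$. Let $\Lambda$ be the lattice they generate. A {\bf tile} is a $\Lambda$-translate of the parallelepiped they span. Tiles have diameter at most $\delta:=\varepsilon/d$.

The tiles meeting $nP$ lie in $nP+\delta B$, which by \eqref{eq:john} lies in a translate of $(n+\delta)P$. A half-open tile contains as many points of $\Z^d$ as its volume. So $\ehr_P(n)\le(n+\delta)^d\vol(P)$, which gives the second inequality.

The tiles meeting $o+(1-\delta)(P-o)$ lie in $P$. Hence the tiles contained in $P$ have total volume at least $(1-\delta)^d\vol(P)\ge(1-\varepsilon)\vol(P)$. Let $Q:=\conv(P\cap\Lambda)$. Consider the Delaunay subdivision of $P\cap\Lambda$ for the inner product in which the $v_i$ are orthonormal. The circumscribed ball of a tile contains no points of $\Lambda$ other than its vertices. So every tile contained in $P$ is a cell of this subdivision of $Q$.

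Choose a generic $q\in Q$. For a tile $T$, the set $\half qT$ lacks one facet of each parallel pair, unless $q$ lies between the hyperplanes of one such pair. The exceptional tiles lie in $d$ slabs, each of thickness at most $\varepsilon/d^2$ in the norm of \eqref{eq:john}. Measure volumes in this norm for a moment. Since $P$ has thickness at least $2$ in every direction, the pyramids over a hyperplane section $S$ of $P$ show that $\vol_{d-1}(S)\le\frac d2\vol_d(P)$. So the slabs together contain at most a fraction $d\cdot\frac\varepsilon{d^2}\cdot\frac d2=\frac\varepsilon2$ of the volume of $P$.

The remaining tiles in $P$ thus have total volume at least $(1-2\varepsilon)\vol(P)$. The first inequality now follows from Theorem~\ref{thm:mono}, \eqref{eq:halfopen} and \eqref{eq:cube}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $V:=\vol(P)$ and $\varepsilon:=2d^4/w(P)\le\frac1{4d}$. By Proposition~\ref{prop:packing}, the polynomial
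\[
R(t) \ = \ \sum_{k=1}^dR_kt^k \ := \ h^\ast_P(t)-1-(1-2\varepsilon)V A_d(t)
\]
has nonnegative coefficients. The bound on $\ehr_P(n)$ gives $h^\ast_P(t)\le1+e^\varepsilon VA_d(t)$ for real $t\in(0,1)$. It also bounds the number of interior lattice points. So \eqref{eq:reciprocity} and \eqref{eq:eulerian} give $h^\ast_P(t)\le e^\varepsilon VA_d(t)$ for $t>1$. Since $e^\varepsilon\le1+2\varepsilon$, we obtain
\[
R(t) \ \le \ 4\varepsilon VA_d(t)\qquad\text{for all real }t>0.
\]
Fix $k$. By \eqref{eq:newton} there is $t>0$ for which $A(d,k)t^k$ is the largest term of $A_d(t)$. For this $t$,
\[
R_kt^k \ \le \ R(t) \ \le \ 4d\varepsilon\,VA(d,k)\,t^k.
\]
Hence $1-2\varepsilon\le h_k/(VA(d,k))\le1+4d\varepsilon$, and $4d\varepsilon=8d^5/w(P)$.
\end{proof}

\subsection{Log-concavity}

\begin{proof}[Proof of Theorem~\ref{thm:logconcave}]
The relative error in Theorem~\ref{thm:approx} is at most $\eta:=\frac1{4d}$. In particular all $h_k$ are positive. We have
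\begin{equation}\label{eq:margin}
\Big(1+\frac4d\Big)\Big(\frac{1-\eta}{1+\eta}\Big)^2 \ \ge \ \Big(1+\frac4d\Big)\Big(1-\frac1d\Big) \ > \ 1\,.
\end{equation}
Together with \eqref{eq:newton} this gives $h_k^2>h_{k-1}h_{k+1}$ for $2\le k\le d-1$. By Lemma~\ref{lem:short}, $V:=\vol(P)\ge16^d$. So $h_1\ge\frac78V>h_0$, and $h_2\le\frac98\,2^dV<h_1^2$.

Let $r_k:=A(d,k+1)/A(d,k)$, so that $r_{d-k}=1/r_k$. For $1\le k<\frac d2$, inequality \eqref{eq:newton} gives $r_k^2=r_k/r_{d-k}\ge1+\frac4d$. By \eqref{eq:margin}, $h_{k+1}>h_k$ and $h_{d-k+1}<h_{d-k}$.
\end{proof}

The threshold for log-concavity is at least linear. We use the simplices with binomial $h^\ast$-polynomial from \cite{bh}.

\begin{prop}\label{prop:linear}
For $d\ge3$ there is a $d$-dimensional lattice simplex of width at least $\lfloor\frac{d-1}2\rfloor$ whose $h^\ast$-polynomial is not log-concave.
\end{prop}

\begin{proof}
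Let $k:=\lfloor\frac{d+1}2\rfloor$. Let $\Delta:=\conv(e_0,\dots,e_d)$, considered in the lattice generated by $\Z^{d+1}$ and $\frac1{N+1}\sum_{i<2k}(-1)^ie_i$. Then $h^\ast_\Delta=1+Nt^k$, that is, $\ehr_\Delta(n)=\binom{n+d}d+N\binom{n+d-k}d$. For the dilate $(k-1)\Delta$, the coefficient $h_1$ does not depend on $N$, whereas $h_2\to\infty$ as $N\to\infty$.
\end{proof}

\subsection{Real-rootedness}

\begin{proof}[Proof of Theorem~\ref{thm:realrooted}(a)]
Let $V:=\vol(P)$ and $\eta:=1/(16d\cdot16^d)$. For the points $\tau_i$ of Lemma~\ref{lem:testpoints}, Theorem~\ref{thm:approx} gives
\[
(-1)^ih^\ast_P(\tau_i) \ \ge \ (-1)^iVA_d(\tau_i)-\eta VA_d(|\tau_i|)-1 \ \ge \ \eta VA_d(|\tau_i|)-1\,.
\]
The right side is positive, because $A_d(|\tau_i|)\ge2^{-d-2}$ and, by Lemma~\ref{lem:short}, $V\ge(64\cdot16^d)^2>64d\cdot32^d$. Since $h^\ast_P(0)=1$, the polynomial $h^\ast_P$ changes sign $d$ times on the negative axis.
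\end{proof}

\section{$h^\ast$-polynomials with Non-real Roots}\label{sec:nonreal}

\subsection{A growth condition}
Real-rootedness restricts the size of the Ehrhart series of a wide polytope at $t_0$.

\begin{prop}\label{prop:growth}
For each $d$ in an infinite set, let $P_d$ be a $d$-dimensional lattice polytope with $w(P_d)\ge32d^6$ whose $h^\ast$-polynomial is real-rooted. Then
\[
\limsup_{d\to\infty}\left(\frac{|\Ehr(P_d,t_0)|}{d!\vol(P_d)}\right)^{1/d} \ \le \ \frac1\rho\,.
\]
\end{prop}

\begin{proof}
The polynomial $H_d:=h^\ast_{P_d}/(d!\vol(P_d))$ has only negative roots and satisfies $H_d(1)=1$. On $\Omega:=\C\setminus(-\infty,0]$ let $u_d:=\frac1d\log H_d$, with $u_d(1)=0$. Then $|u_d'(t)|$ is at most the reciprocal of the distance from $t$ to $(-\infty,0]$. So the $u_d$ are locally uniformly bounded.

For fixed $0<t<1$, formula \eqref{eq:lipschitz} shows that $A_d(t)\sim d!\,\big((t-1)/\log t\big)^{d+1}$. By Theorem~\ref{thm:approx}, $u_d(t)$ therefore tends to $u(t):=\log\big((t-1)/\log t\big)$. The function $u$ is holomorphic on $\Omega$, so by Vitali's theorem $u_d\to u$ on all of $\Omega$.

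As the roots of $H_d$ are real, $|H_d(t_0)|\le|H_d(t_0+iy)|$ for $y>0$. Let first $d\to\infty$ and then $y\to0$. Since $|\log(t_0+iy)|\to\rho$, this gives $\limsup|H_d(t_0)|^{1/d}\le(1-t_0)/\rho$. Now divide by $1-t_0$.
\end{proof}

\subsection{Fibered polytopes}
Write $d=a+b+1$ with $a,b\ge1$, and let $W$ be a positive integer. Put
\[
D:=[0,W]^b,\qquad C:=\big[0,1+\tfrac1a\big]^a .
\]
With $x_0:=0$, the hyperplanes $x_i-x_j\in\Z$ for $0\le i<j\le b$ cut $D$ into $b!\,W^b$ unimodular simplices, called {\bf alcoves}. Give $v\in\Z^b$ the {\bf color} $c(v)\in\{0,\dots,b\}$ that is congruent to $v_1+\dots+v_b$ modulo $b+1$. Each alcove has one vertex of each color. For $x\in D$, let $y_c(x)$ be the barycentric coordinate of $x$ at the vertex of color $c$ in an alcove containing $x$.

A {\bf roof system} is a tuple $f=(f_0,\dots,f_b)$ of continuous concave functions on $C$ with $|f_c|<d^2$. Let $\psi(x):=\sum_{0\le i<j\le b}(x_i-x_j)^2$, which is at most $d^2W^2/2$ on $D$. For $v\in D\cap\Z^b$ define the convex body
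\[
K_v \ := \ \big\{(u,z)\in C\times\R:\ 0\le z\le2d^4W^2-2d^2\psi(v)+f_{c(v)}(u)\big\}.
\]
The upper bound for $z$ lies between $1$ and $3d^4W^2$. For $x$ in an alcove with vertices $v$, let $K_x$ be the Minkowski combination $\sum_vy_{c(v)}(x)K_v$. Set
\[
\K_f \ := \ \{(x,k):x\in D,\ k\in K_x\} \ \subset \ \R^d .
\]
Since $\vol(C)<3$, we have
\begin{equation}\label{eq:volK}
\vol(\K_f) \ \le \ 9d^4W^{b+2}.
\end{equation}

\begin{lem}\label{lem:convex}
The set $\K_f$ is the convex hull of the sets $\{v\}\times K_v$.
\end{lem}

\begin{proof}
We must show that $\K_f$ is convex, that is, that the support function of $K_x$ in each fixed direction is a concave function of $x$. In a direction $(\omega,\zeta)$ with $\zeta\le0$ it is constant. In direction $(\omega,1)$ it is affine on alcoves, and its value at $v$ is
\[
\ell(v) \ = \ 2d^4W^2-2d^2\psi(v)+F_{c(v)}(\omega),\qquad\text{where }F_c(\omega):=\max_{u\in C}\big(f_c(u)+\langle\omega,u\rangle\big).
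\]
Put $e_0:=-e_1-\dots-e_b$. Two alcoves with a common facet have opposite vertices $v+e_i$ and $v+e_j$ for some $i\ne j$ in $\{0,\dots,b\}$, where $v$ and $v+e_i+e_j$ are common vertices. Concavity across this facet means that
\[
\ell(v+e_i)+\ell(v+e_j) \ \le \ \ell(v)+\ell(v+e_i+e_j).
\]
This holds because $\psi(v+e_i)+\psi(v+e_j)-\psi(v)-\psi(v+e_i+e_j)=2$, while any two of the numbers $F_c(\omega)$ differ by less than $2d^2$.
\end{proof}

Counting lattice points in the base and measuring volume in the fibers leads to the series
\[
E_f(t) \ := \ \sum_{n\ge1}t^n\sum_{x\in nD\cap\Z^b}n^{a+1}\vol(K_{x/n})\qquad(|t|<1).
\]

\begin{lem}\label{lem:lattice}
For every roof system $f$ there are $d$-dimensional IDP lattice polytopes $P$ with $w(P)\ge W$ for which $\Ehr(P,t_0)/\vol(P)$ is arbitrarily close to $E_f(t_0)/\vol(\K_f)$.
\end{lem}

\begin{proof}
If each $f_c$ changes by at most $\eta$, then the upper boundary of each $K_x$ moves by at most $\eta$. So $E_f(t_0)$ and $\vol(\K_f)$ are continuous in $f$ for the supremum norm, and we may assume that the $f_c$ are rational and piecewise linear. Next replace each polyhedron $\{(u,z):u\in C,\ z\le f_c(u)\}$ by a rational Minkowski combination of all $b+1$ of them, with positive weights and almost all weight on itself. After this, the $K_v$ are rational polytopes with a common normal fan.

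For sufficiently divisible $N$, Lemma~\ref{lem:convex} shows that $P_N:=\{(x,Nk):(x,k)\in\K_f\}$ is a lattice polytope. We have $\vol(P_N)=N^{a+1}\vol(\K_f)$. For fixed $n\ge1$, the number $\ehr_{P_N}(n)/N^{a+1}$ tends to the coefficient of $t^n$ in $E_f$ as $N\to\infty$, and for $n=0$ it tends to $0$. Since Ehrhart polynomials have degree $d$, it follows that $\Ehr(P_N,t_0)/N^{a+1}\to E_f(t_0)$.

An integer functional that is nonconstant on the fibers has width at least a fixed multiple of $N$ on $P_N$. Every other nonzero integer functional has width at least $W$. So $w(P_N)\ge W$ for large $N$.

It remains to check the IDP. Fix $N_0$ such that all $N_0K_v$ are lattice polytopes. They correspond to ample line bundles $\mathcal L_v$ on the toric variety $X$ of their common normal fan. Fujita's vanishing theorem \cite[Theorem~1.4.35]{lazarsfeld} says that on a projective variety the higher cohomology of a coherent sheaf vanishes after twisting by a large power of an ample bundle and by any nef bundle, the power being independent of the nef bundle. Apply it to the ideal sheaf of the diagonal in $X\times X$. We find that for large $j$ the map
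\[
H^0(\mathcal L_v^j)\otimes H^0(\mathcal L_{v'}^j\otimes\mathcal M)\to H^0(\mathcal L_v^j\otimes\mathcal L_{v'}^j\otimes\mathcal M)
\]
is onto for all $v,v'$ and all nef $\mathcal M$. Let $N=jN_0$. By induction, every lattice point of a Minkowski sum of polytopes $NK_v$, with repetitions allowed, is a sum of lattice points of the summands.

Now let $(x,k)$ be a lattice point of $nP_N$. Alcoves are unimodular, so $x$ is a sum of $n$ vertices $v$ of one alcove, and $k$ lies in the sum of the corresponding $NK_v$. Hence $(x,k)$ is a sum of $n$ lattice points of $P_N$.
\end{proof}

\subsection{Choosing the roofs}
Let $\beta>0$ be a small absolute constant, to be specified below, and take
\[
b:=\lfloor\beta d\rfloor,\qquad a:=d-b-1,\qquad W:=\lceil1.1^b\rceil.
\]

\begin{prop}\label{prop:roofs}
For all sufficiently large $d$ there is a roof system $f$ with
\[
|E_f(t_0)| \ \ge \ 1.02^b\,d!\,\rho^{-d}\vol(\K_f)\,.
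\]
\end{prop}

\begin{proof}
We construct a one-parameter family of roof systems and show that $E_f(t_0)$ varies quickly along it.

\textsc{Step 1:} \emph{The family.}
Let $J:=[-\frac12,b+\frac12]$. For each color $c$, let $\varphi_c$ be the convex function on $\R$ that vanishes to the left of $J$ and whose second derivative is the unit point mass at $c$ plus the uniform measure of total mass $\frac1a$ on $J$. For $\omega\in\R^a$ put $F_c(\omega):=\sum_{j=1}^a\varphi_c(\omega_j)$.

Fix, independently of $d$, a smooth function $\gamma$ with compact support in $(-\frac12,\frac12)$ such that
\[
\gamma(0)=1,\qquad|\gamma|\le1,\qquad\textstyle\int\gamma=0.
\]
Let $M\ge1$ bound both $|\gamma''|$ and $|\gamma'|^2$. For $\alpha\in\{0,\dots,b\}^a$, let $p_c=p_c(\alpha)$ be the number of entries equal to $c$. If $p_1,\dots,p_b\ge1$, let $\chi(\alpha)\in\{-1,0,1\}$ be the sign of
\[
L_{p_0+1}(t_0)\,L_{p_1}(t_0)\cdots L_{p_b}(t_0),
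\]
and otherwise let $\chi(\alpha):=0$. Define
\[
g(\omega) \ := \ \sum_\alpha\chi(\alpha)\prod_{j=1}^a\gamma(\omega_j-\alpha_j).
\]
The summands have disjoint supports in the interior of $J^a$. So $|g|\le1$, and the Hessian of $g$ has operator norm at most $Ma$. On $J^a$, the function $F_0(\omega)-\frac1{2a(b+1)}\sum_j\omega_j^2$ is convex. Hence $F_0+\varepsilon g$ is convex on $\R^a$ for $|\varepsilon|\le\varepsilon_0:=1/(Md^3)$.

Let $F_0^\varepsilon:=F_0+\varepsilon g$ and $F_c^\varepsilon:=F_c$ for $c\ge1$, and put
\[
f_c^\varepsilon(u) \ := \ \inf_{\omega}\big(F_c^\varepsilon(\omega)-\langle\omega,u\rangle\big).
\]
Each $\varphi_c(x)$ differs from $(1+\frac1a)\max(x,0)$ by at most $2(b+1)$. So $F_c^\varepsilon$ differs from the support function of $C$ by at most $2a(b+1)+1<d^2$. It follows that $f_c^\varepsilon$ is finite exactly on $C$, where $|f_c^\varepsilon|<d^2$. Being concave and upper semicontinuous on a polytope, it is continuous. Thus $f^\varepsilon$ is a roof system. By convex duality, the functions that the proof of Lemma~\ref{lem:convex} attaches to it are the $F_c^\varepsilon$.

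The support function of each $K_x$ depends affinely on $\varepsilon$. By Minkowski's theorem on mixed volumes, $\vol(K_x)$ is a polynomial of degree at most $a+1$ in $\varepsilon\in[-\varepsilon_0,\varepsilon_0]$. These polynomials are uniformly bounded. So
\[
G(\varepsilon) \ := \ E_{f^\varepsilon}(t_0)
\]
is a real polynomial of degree at most $d$, and it can be differentiated term by term.

\textsc{Step 2:} \emph{The first variation.}
Fix $x\in D$, write $y_c=y_c(x)$, and let $\Phi:=\sum_cy_c\varphi_c$. Up to a summand independent of $\varepsilon$, the volume of $K_x$ is
\[
\int_C\ \inf_\omega\Big(\sum_j\Phi(\omega_j)+\varepsilon y_0g(\omega)-\langle\omega,u\rangle\Big)\,du\,.
\]
The function $\Phi$ is strictly convex on $J$, and it is affine with slopes $0$ and $1+\frac1a$ on the two sides of $J$. So for $\varepsilon=0$ and $u$ in the interior of $C$, the infimum is attained at a unique point $\omega(u)$. The derivative of the integrand at $\varepsilon=0$ is then $y_0\,g(\omega(u))$, and its difference quotients are bounded by $1$.

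The map $u\mapsto\omega(u)$ carries Lebesgue measure on $C$ to the $a$-fold product of the measure $\Phi''$. Since $\int\gamma=0$, the integral of $\gamma(\,\cdot-c)$ against $\Phi''$ is $y_c$. Therefore
\[
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\vol(K_x) \ = \ y_0\sum_\alpha\chi(\alpha)\,y_0^{p_0}y_1^{p_1}\cdots y_b^{p_b}.
\]
This vanishes unless all $y_c$ are positive, that is, unless $x$ is interior to an alcove. The interior lattice points of the $n$-th dilate of an alcove correspond to the positive integer vectors $(ny_0,\dots,ny_b)$ with sum $n$. Summing over all $n$ and all alcoves, and using the definition of $\chi$, we get
\[
G'(0) \ = \ b!\,W^b\sum_p\frac{a!}{p_0!\cdots p_b!}\,\big|L_{p_0+1}(t_0)\big|\prod_{c=1}^b\big|L_{p_c}(t_0)\big| .
\]
Here $p$ runs over the integer vectors with $p_0\ge0$, $p_1,\dots,p_b\ge1$ and sum $a$. In terms of the numbers $\kappa_p$,
\begin{equation}\label{eq:variation}
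G'(0) \ = \ a!\,b!\,W^b\rho^{-d-1}\sum_p(p_0+1)\,\kappa_{p_0+1}\prod_{c=1}^b\kappa_{p_c}\,.
\end{equation}

\textsc{Step 3:} \emph{The estimate.}
With $p_\ast$ from Lemma~\ref{lem:kappa}, let
\[
m \ := \ \Big\lfloor\tfrac13\big(a-(b+1)(p_\ast+2)\big)\Big\rfloor .
\]
Choose $\beta$ so small that $m\ge0.33a$ for all large $d$. In \eqref{eq:variation} keep only the terms with $p_c=p_\ast+3m_c+r_c$ for $1\le c\le b$, where $m_c\ge0$, $\sum_cm_c\le m$ and $r_c\in\{0,1,2\}$. In these terms $p_0\ge p_\ast$. Summing first over the $r_c$, Lemma~\ref{lem:kappa} shows that the sum in \eqref{eq:variation} is at least $\frac12\,3.9^b\binom{m+b}b$. Moreover,
\[
a!\,b!\binom{m+b}b \ = \ (d-1)!\prod_{i=1}^b\frac{m+i}{a+i} \ \ge \ (d-1)!\,\,0.33^b.
\]
As $3.9\cdot0.33>1.25$, we obtain $G'(0)\ge\frac12\,(d-1)!\,W^b\rho^{-d-1}\,1.25^b$.

By Bernstein's inequality for polynomials, some $\varepsilon\in[-\varepsilon_0,\varepsilon_0]$ satisfies $|G(\varepsilon)|\ge\varepsilon_0G'(0)/d$. For $f:=f^\varepsilon$, the bound \eqref{eq:volK} now gives
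\[
\frac{|E_f(t_0)|}{d!\,\rho^{-d}\vol(\K_f)} \ \ge \ \frac{1.25^b}{18M\rho\,d^9\,W^2}\,.
\]
Since $1.25/1.1^2>1.03$ and $b$ grows linearly with $d$, the right side exceeds $1.02^b$ for large $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realrooted}(b)]
By Proposition~\ref{prop:roofs} and Lemma~\ref{lem:lattice}, for every large $d$ there is a $d$-dimensional IDP lattice polytope $P_d$ with
\[
w(P_d)\ge1.1^{\lfloor\beta d\rfloor}\qquad\text{and}\qquad\frac{|\Ehr(P_d,t_0)|}{d!\vol(P_d)}\ge1.01^{\lfloor\beta d\rfloor}\rho^{-d}.
\]
For large $d$ the width exceeds $32d^6$. By Proposition~\ref{prop:growth}, only finitely many of the $h^\ast_{P_d}$ can be real-rooted. So the theorem holds for any $c$ with $1<c<1.1^\beta$.
\end{proof}

Theorem~\ref{thm:logconcave} applies to the polytopes $P_d$ as well.

\begin{cor}
For all large $d$ there are $d$-dimensional IDP lattice polytopes of exponential width whose $h^\ast$-polynomials are strictly log-concave but not real-rooted.
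\end{cor}

Our results place the two thresholds on their scales, but they leave a gap in each case.

\begin{problem}
Does lattice width $O(d)$ force the $h^\ast$-polynomial to be log-concave? What is the exponential growth rate of the best constant $C_d$ in Theorem~\ref{thm:nill}?
\end{problem}

\end{document}
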